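\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title[Sharp criteria for the failure of double recurrence]{Sharp criteria for the failure of double recurrence for non-commuting deterministic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pairs of unbounded Hardy field sequences, and in particular of non-constant integer polynomials, along which double recurrence fails for zero entropy transformations that are mixing of all orders. It also fails along any two injective sequences of non-zero integers of zero Banach density, with a set of the optimal measure $1/2$. For linear iterates the value $1/2$ is approached but never attained. For two-step distal skew products on $\T^2$, double recurrence fails along $n^2,n^3$ and holds along $n,n$. Both of these cases were left open by Frantzikinakis and Host.
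\end{abstract}

\maketitle

\section{Introduction}
Let $T,S$ be measure preserving transformations of a probability space $(X,\mu)$. The theorem of Furstenberg and Katznelson \cite{FK}, in the polynomial form due to Bergelson and Leibman \cite{BL}, shows that if $T$ and $S$ commute and $a,b$ are integer polynomials without constant term, then every set $A$ of positive measure satisfies
\begin{equation}\label{eq:rec}
\mu\left(A\cap T^{-a(n)}A\cap S^{-b(n)}A\right)>0\qquad\text{for some }n\in\N.
\end{equation}
Given sequences $a,b:\N\to\Z$ and a class of transformations, we say that \emph{double recurrence along $(a,b)$ holds} in the class if \eqref{eq:rec} is true for all $T,S$ in it, commuting or not, and all $A$ of positive measure. Otherwise it \emph{fails}, and after deleting a null set from $A$ all the intersections are empty. Throughout, spaces are standard and transformations are invertible.

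Furstenberg \cite[p.~40]{Fur} observed that double recurrence along $(n,n)$ fails for Bernoulli shifts. In positive entropy the sequences hardly matter, by the following result of Frantzikinakis and Host.

\begin{thm*}\cite[Proposition 1.4]{FH}
Let $T$ be ergodic with positive entropy, let $a,b:\N\to\Z\setminus\{0\}$ be injective and omit infinitely many integers, and let $F\subset\N$. There are $S$, $A$ and $c>0$ such that $\mu(T^{-a(n)}A\cap S^{-b(n)}A)$ equals $0$ for $n\in F$ and equals $c$ for $n\notin F$.
\end{thm*}

In zero entropy they do matter. Double recurrence then holds along $(n,\lfloor n^c\rfloor)$ for non-integer $c>0$ \cite{Fra}, and along $(n,p(n))$ for integer polynomials $p$ with $p(0)=0$ and $\deg p\geq2$ \cite{FH}. Frantzikinakis and Host asked what happens for other pairs. Examples with divergent double averages were found in \cite{HSY1,Aus,HSY2,KS24}, and by Ryzhikov \cite{Ryz} for all pairs of sequences whose increments tend to infinity. Ryzhikov also disproved recurrence along $(n,n)$, and asked what can be said about disjointness of $T^{a(n)}A$ and $S^{b(n)}A$ for other sequences. The strongest result on recurrence that we know of is due to Kosloff and Sanadhya.

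\begin{thm*}\cite[Theorems 1.1 and 1.2]{KS25}
Let $a,b$ be injective integer polynomials with $a(0)=b(0)=0$, which are both linear or both non-linear. Then double recurrence along $(a,b)$ fails for mixing transformations of zero entropy.
\end{thm*}

The proofs in \cite{KS25} rest on summable error estimates and on Cartesian powers, and give no useful bound on $\mu(A)$. We use a different method, which needs no rates and leads to necessary and sufficient conditions.

Let $\M$ be the class of zero entropy transformations of non-atomic spaces that are mixing of all orders. (By the recent preprint \cite{OAI}, every mixing transformation is mixing of all orders. We do not use this.) Call a pair of integer sequences \emph{regular} if $a(n)=f(n)+O(1)$ and $b(n)=g(n)+O(1)$, where $f,g$ are $C^1$ functions on a half-line with non-vanishing derivatives, $|f|,|g|\to\infty$, and $|f'|$, $|g'|$, $|g'/f'|$ have limits in $[0,\infty]$. Any two non-constant integer polynomials form a regular pair. So do the integer parts of any two unbounded functions from a common Hardy field.

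\begin{thm}\label{thm:regular}
Let $(a,b)$ be a regular pair. Double recurrence along $(a,b)$ fails in $\M$ if and only if $(a(n),b(n))\neq(0,0)$ for all $n\in\N$ and at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $|a(n)|/n\to\infty$ and $|b(n)|/n\to\infty$;
\item $b(n)/a(n)$ converges to a non-zero real number.
\end{enumerate}
\end{thm}

For polynomials this removes both injectivity and the condition at the origin. Beyond polynomials, double recurrence fails in $\M$ along $(\lfloor n\log n\rfloor,\lfloor n^{3/2}\rfloor)$, $(n,n+\lfloor\sqrt n\rfloor)$ and $(n,\lfloor\sqrt2\,n+n^{2/3}\rfloor)$, while it holds along $(n,\lfloor n\log n\rfloor)$.

In case (i) regularity plays no real role. The next theorem identifies the sequences for which the positive entropy construction quoted above has a counterpart in $\M$. We write $d^*$ for upper Banach density.

\begin{thm}\label{thm:sparse}
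For injective $a,b:\N\to\Z\setminus\{0\}$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $d^*(a(\N))=d^*(b(\N))=0$.
\item For every sequence $(c_n)$ in $[0,\frac14]$ there are isomorphic $T,S\in\M$ and a set $A$ with $\mu(A)=\frac12$ such that for all $n\in\N$,
\begin{equation}\label{eq:prescribed}
\mu\left(A\cap T^{-a(n)}A\cap S^{-b(n)}A\right)=\tfrac12\,\mu\left(T^{-a(n)}A\cap S^{-b(n)}A\right)=c_n.
\end{equation}
\item For every $F\subset\N$ there are $T,S\in\M$, a set $A$ and $c>0$ such that the measure in \eqref{eq:rec} is $0$ for $n\in F$ and at least $c$ for $n\notin F$.
\end{enumerate}
\end{thm}

This applies, for example, to the sequence of primes. An oscillating choice of $c_n$ gives divergent averages. The choice $c_n=0$ makes $T^{-a(n)}A$ and $S^{-b(n)}A$ complementary for every $n$, which answers Ryzhikov's question for these sequences. The value $\frac12$ is optimal, since for mixing $T,S$ the lower limit of the measure in \eqref{eq:rec} is at least $2\mu(A)^2-\mu(A)$. For linear iterates the threshold is the same, but the endpoint is lost.

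\begin{thm}\label{thm:linear}
Let $a(n)=cn$ and $b(n)=dn$ with $c,d\in\Z\setminus\{0\}$.
\begin{enumerate}[label=(\alph*)]
\item For every $\eps>0$ there are $T,S\in\M$ and $A$ with $\mu(A)>\frac12-\eps$ that violate \eqref{eq:rec}.
\item If $T,S$ have zero entropy and $\mu(A)\geq\frac12$, then \eqref{eq:rec} holds.
\end{enumerate}
\end{thm}

Finally, Frantzikinakis and Host \cite[Section 1.4]{FH} pointed out that the cases $(n,n)$ and $(n^2,n^3)$ were open even for transformations isomorphic to the two-step distal maps
\begin{equation}\label{eq:anzai}
(z,g)\mapsto(z+\alpha,\,g+\varphi(z)),\qquad \varphi:\T\to\T\text{ measurable},
\end{equation}
of $\T^2$ with Lebesgue measure. Distal examples of divergence along polynomials were also asked for in \cite{HSY1}. For recurrence the two cases have opposite answers. Say that $E\subset\Z$ has \emph{growing gaps} if each positive integer is a difference of only finitely many pairs from $E$.

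\begin{thm}\label{thm:distal}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $a,b:\N\to\Z\setminus\{0\}$ be injective sequences whose ranges have growing gaps, and let $\alpha$ be irrational. There is an ergodic $T$ of the form \eqref{eq:anzai} such that, for every sequence $(c_n)$ in $[0,\frac14]$, some $S$ isomorphic to $T$ satisfies \eqref{eq:prescribed} with $A=\T\times[0,\frac12)$.
\item For $c,d\in\Z\setminus\{0\}$, double recurrence along $(cn,dn)$ holds in the class of transformations isomorphic to maps of the form \eqref{eq:anzai}.
\end{enumerate}
\end{thm}

We do not know whether part (b) extends to all distal systems, and we do not classify the irregular pairs in which a range has positive density.

\subsection{Structure of the paper}
Our method is to start from a very random process and remove its entropy in stages, without disturbing its law on suitable sets of times. Section \ref{sec:sparse} does this in the simplest setting and proves Theorem \ref{thm:sparse}. Section \ref{sec:regular} develops a continuous time version, in which the set of times contains arbitrarily long intervals, and proves Theorem \ref{thm:regular}. Sections \ref{sec:linear} and \ref{sec:distal} prove Theorems \ref{thm:linear} and \ref{thm:distal}. A standard fact on couplings is proved in the appendix.

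\section{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

A \emph{coupling} of two probability measures is any joint law with these marginals; no invariance is required. We use freely that couplings with a common marginal can be glued. In particular, a coupling of images of two measures lifts to a coupling of the measures. The following lemma, proved in Appendix \ref{app}, turns couplings into pairs of transformations.

\begin{lemma}\label{lem:couple}
Let $(Y_i,\nu_i,R_i)\in\M$ for $i=1,2$, and let $\lambda$ be a coupling of $\nu_1$ and $\nu_2$. There are isomorphic $T,S\in\M$ on a common space $X$, and factor maps $(X,T)\to(Y_1,R_1)$ and $(X,S)\to(Y_2,R_2)$ whose joint law is $\lambda$.
\end{lemma}

Entropy will be removed by the next lemma. The same use of convexity appears in the construction of small sample spaces by Koller and Megiddo \cite{KM}.

\begin{lemma}\label{lem:car}
Let $W$ be finite, let $\beta$ be a probability measure on $W^m$, and let $s\geq0$. There is a probability measure on $W^m$ that has the same marginal as $\beta$ on every set of at most $s$ coordinates, and is supported on at most $\sum_{j\leq s}\binom mj|W|^j$ points.
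\end{lemma}

\begin{proof}
Send each word to the vector of the values at that word of the indicators of all cylinders that fix at most $s$ coordinates. The stated sum is the number of entries, and one entry is identically $1$. Apply Carath\'eodory's theorem to the $\beta$-average of these vectors.
\end{proof}

\subsection{Construction of a deterministic process that is independent along a sparse set}
Flaminio \cite{Fla} constructed mixing zero entropy processes that are $k$-wise independent. Topological analogues of the next proposition are in \cite{Pav,KLMPR}. We write $H$ for Shannon entropy, and $H(q)=-q\log q-(1-q)\log(1-q)$.

\begin{prop}\label{prop:indep}
If $E\subset\Z$ and $d^*(E)=0$, there is a stationary process $(\omega_n)_{n\in\Z}$ with values in $\{0,1\}$, whose shift is in $\M$, such that $\omega_n$, $n\in E$, are independent fair bits.
\end{prop}

\begin{proof}
Let $0<p\leq1$ and let $\beta=(\beta_m)_{m\geq1}$, where $\beta_m$ is a law on $\{0,1\}^m$. Cut each edge of $\Z$ independently with probability $p$, and fill the resulting blocks independently, using $\beta_m$ for a block of length $m$. Call the law of this process $\nu(p,\beta)$. It is a factor of a Bernoulli shift, so it is mixing of all orders.

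If $0<q<p$, then $\nu(p,\beta)=\nu(q,\tilde\beta)$. Here $\tilde\beta_m$ is obtained by cutting the inner edges of a block of length $m$ independently with probability $(p-q)/(1-q)$, and filling the pieces according to $\beta$.

We construct measures $\nu_k$ of this form and integers $r_0<r_1<\cdots$. Let $\nu_0$ be the law of independent fair bits, so that $p=1$, and let $r_0=1$. Suppose that $\nu_k=\nu(p,\beta)$ and $r_k$ are given, and put
\[
s(m)=\max\Big(r_k,\ \max_{t\in\Z}|E\cap[t,t+m)|\Big)=o(m).
\]
For $q<p$ write $\nu_k=\nu(q,\tilde\beta)$. Let $\beta'_m$ be given by Lemma \ref{lem:car} applied to $\tilde\beta_m$ and $s(m)$, and set $\nu_{k+1}=\nu(q,\beta')$. Conditioning on the cuts shows that
\begin{equation}\label{eq:same}
\nu_{k+1}\text{ and }\nu_k\text{ have the same marginal on $E$, and on every set of size at most }r_k.
\end{equation}

Let $\eps>0$. Since $s(m)=o(m)$, there is a constant $C$, independent of $q$, with $\log|\supp\beta_m'|\leq\eps m+C$ for all $m$. To describe $\omega_1,\dots,\omega_n$ under $\nu_{k+1}$, first specify the cuts among the $n+1$ edges touching these sites, then the contents of the complete blocks, and then the remaining symbols. The expected number of remaining symbols is at most $2/q$. Hence
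\[
H_{\nu_{k+1}}(\omega_1,\dots,\omega_n)\leq(n+1)H(q)+\eps n+Cq(n+1)+2/q.
\]
Choose $\eps$ small, then $q$ small, and then $r_{k+1}>r_k$ large, so that the right hand side is less than $n/(k+1)$ for $n=r_{k+1}$.

By \eqref{eq:same}, the measures $\nu_k$ converge to a stationary measure $\nu$, which agrees with $\nu_0$ on $E$ and with $\nu_k$ on every set of size at most $r_k$. So its entropy is at most $1/k$ for every $k$. Given finitely many cylinders, choose $k$ so that $r_k$ exceeds the sum of their lengths. Every intersection of translates of these cylinders, one translate of each, has the same measure for $\nu$ as for $\nu_k$. Therefore $\nu$ is mixing of all orders. As $\omega_0$ is a fair bit, $\nu$ is non-atomic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}, (a)$\Rightarrow$(b)$\Rightarrow$(c)]
Let $\omega$ and $\omega'$ be the processes given by Proposition \ref{prop:indep} for $\{0\}\cup a(\N)$ and $\{0\}\cup b(\N)$. Couple them so that $\omega_0=\omega_0'$, the pairs $(\omega_{a(n)},\omega'_{b(n)})$ are independent of each other and of $\omega_0$, and the $n$th pair equals $(1,1)$ with probability $2c_n$. Apply Lemma \ref{lem:couple} and take $A=\{\omega_0=1\}=\{\omega'_0=1\}$. This gives (b), and (c) is a special case.
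\end{proof}

\subsection{The obstruction in positive density}
Part (a) of the next proposition, with the symmetry between $a$ and $b$, gives the remaining implication (c)$\Rightarrow$(a). Part (b) will be used for Theorem \ref{thm:regular}. Its proof is a finitary form of the disjointness arguments in \cite{Fra,FH}.

\begin{prop}\label{prop:obstruction}
Let $a,b:\N\to\Z$, where $a$ is injective and $d^*(a(\N))>0$.
\begin{enumerate}[label=(\alph*)]
\item Statement (c) of Theorem \ref{thm:sparse} is false.
\item If $b(n+1)-b(n)\to\infty$, then double recurrence along $(a,b)$ holds in $\M$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an integer $K>1/d^*(a(\N))$. For each $k$, infinitely many of the intervals $[jKk,(j+1)Kk)$, $j\in\Z$, contain at least $k$ values of $a$. Passing to a subsequence, we obtain pairwise disjoint $k$-element sets $\{n^i_1,\dots,n^i_k\}$, $i\in\N$, such that:
\begin{itemize}
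\item each $a(n^i_s)-a(n^i_1)$ lies in $[0,Kk)$ and does not depend on $i$;
\item each $b(n^i_s)-b(n^i_t)$ is either constant in $i$ or tends to $\pm\infty$.
\end{itemize}
After further thinning, the sets belonging to different $k$ are also disjoint.

For $T,S\in\M$ and a set $A$, consider the random vectors $U=(U_0,\dots,U_k)$ and $V=(V_1,\dots,V_k)$, where
\[
U_0=1_A,\qquad U_s=1_A\circ T^{a(n^i_s)},\qquad V_s=1_A\circ S^{b(n^i_s)}.
\]
The law of $(U_1,\dots,U_k)$ does not depend on $i$, and its entropy is at most
\[
H\Big(\bigvee_{0\leq j<Kk}T^{-j}\{A,A^c\}\Big)=o(k).
\]
So $H(U)=o(k)$, and this remains true for limits and mixtures of these joint laws. The law of $V$ converges as $i\to\infty$, because $S$ is mixing of all orders.

(a) Choose $F$ so that, for every $k$ and every $e\in\{0,1\}^k$, we have $(1_F(n^i_s))_{s=1}^k=e$ for infinitely many $i$. Suppose that $T,S,A,c$ as in Theorem \ref{thm:sparse}(c) exist. Let $e$ be uniformly distributed. Given $e$, let the law of $(U,V)$ be a limit point of the above laws along the corresponding values of $i$. Then $V$ is independent of $e$, so
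\[
H(e\mid U,V)\geq H(e\mid V)-H(U)=k\log2-o(k).
\]
But the event $U_0U_sV_s=1$ has probability at least $c/2$ and forces $e_s=0$. Thus $H(e_s\mid U,V)\leq(1-c/2)\log2$ for each $s$, a contradiction for large $k$.

(b) Suppose that $T,S,A$ violate \eqref{eq:rec}, with $\mu(A)>0$. Let the law of $(U,V)$ be any limit point as $i\to\infty$. The $V_s$ are now independent with mean $\mu(A)$. Also $U_0U_s$ has mean $\mu(A)^2$, and $U_0U_sV_s=0$. So the mutual information of $U_0U_s$ and $V_s$ is a number $\kappa>0$ that depends only on $\mu(A)$. It follows that
\[
H(U)\geq H(V)-H(V\mid U)\geq\sum_{s=1}^k\big(H(V_s)-H(V_s\mid U_0U_s)\big)=k\kappa,
\]
which is again impossible for large $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:regular}}\label{sec:regular}

The main difficulty is case (ii). There the ranges may have positive density, so the processes cannot be independent along them. We will instead cut time into long intervals, on each of which $a$ and $b$ nearly differ by a translation after rescaling. We divide these intervals into finitely many classes, and for each class we build a process that is dominated by independent ones on the intervals of that class. We use continuous time because the scaling factor may be irrational.

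\subsection{Construction of the flow}
Fix $D\geq2$. A \emph{configuration} is a union, possibly empty, of open intervals of length at most $1$, any two of which are at distance at least $D$. In particular,
\begin{equation}\label{eq:forbidden}
\text{no two points of a configuration are at a distance that lies in }[1,D].
\end{equation}
The set $\Omega$ of configurations is compact and metrizable for local $L^1$ convergence of indicators, and $\phi_tx=x-t$ is a continuous flow on it. For a subset of $\R$, $|\cdot|$ denotes Lebesgue measure. If $I$ is a bounded open interval and $x,z\in\Omega$, then $x\cap I\subset z$ is equivalent to $|(x\cap I)\setminus z|=0$, so it is a closed condition.

Call a sequence $(I_j)_{j\geq0}$ of bounded open intervals \emph{separated} if $I_0=(0,1)$, $|I_j|\geq D$ for $j\geq1$, $|I_j|\to\infty$, and the concentric open intervals $\hat I_j$ of length $101|I_j|$ are pairwise disjoint.

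\begin{prop}\label{prop:flow}
Suppose that $(I_j)$ and $(I_j+\tau_j)$ are both separated. There are a flow invariant probability measure $\nu$ on $\Omega$, with $(\Omega,\nu,\phi_t)\in\M$ for all $t\neq0$, and a coupling $(x,y)$ of $\nu$ with itself, such that:
\begin{enumerate}[label=(\alph*)]
\item $x\cap y\cap I_0\neq\emptyset$ with positive probability;
\item almost surely, for each $j$, some configuration contains both $x\cap I_j$ and $(y-\tau_j)\cap I_j$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the inductive statement.}
Take a Poisson process of intensity $1$, and keep the points $u$ that have no other point within distance $D+1$. Let $\nu_0$ be the law of the union of the intervals $(u,u+1)$. We will construct invariant measures $\nu_k$. Write
\[
\rho_k=\int|x\cap I_0|\,d\nu_k(x),\qquad\delta_k=2^{-k-4}\rho_0,\qquad h_k=2^{-k}\lceil4/\delta_0\rceil.
\]
The measures will have the following properties.
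\begin{enumerate}[label=(P\arabic*)]
\item There is $R_k$ such that, under $\nu_k$, the restrictions of $x$ to any two sets at distance more than $R_k$ are independent.
\item For every large integer $L$ there is a family $\W$ of at most $e^{h_kL}$ configurations contained in $(D,L)$, such that $\nu_k$-almost every $x$ contains some $w\in\W$ with $|x\cap(0,L)|-|w|\leq\delta_kL$.
\item There are independent random configurations $z_j$, $j\geq0$, with $\E|z_0\cap I_0|=\rho_0$. Their sequence can be coupled with $x\sim\nu_k$ so that $x\cap I_j\subset z_j$ for all $j$. It can also be coupled with $y\sim\nu_k$ so that $(y-\tau_j)\cap I_j\subset z_j$ for all $j$.
\item $\rho_{k+1}\geq\rho_k-2\delta_k$. Moreover, there are integers $\ell_0<\ell_1<\cdots$ such that, if $F$ is a union of at most $k+1$ intervals of length at most $\ell_k$, then some coupling $(x,x')$ of $\nu_k$ and $\nu_{k+1}$ satisfies $\E|(x\triangle x')\cap F|\leq2\delta_k|F|$.
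\end{enumerate}
For $k=0$, (P1) holds with $R_0=2D+4$. Separated intervals are at distance at least $50D$, so (P3) holds with $z_j$ distributed as $x\cap I_j$. For (P2), round the endpoints of the intervals of $x\cap(D,L)$ inwards to $h_0^{-1}\Z$. There are at most $2^{h_0L}$ outcomes, and the loss is at most $D+2L/h_0\leq\delta_0L$ for large $L$.

\smallskip
\emph{Step 2: definition of $\nu_{k+1}$.}
Choose an integer $\ell=\ell_k$, larger than $R_k$, $D$, $10/h_k$ and all earlier $\ell_i$, for which (P2) provides a family $\W_k$. Let $w(x)$ be the first member of $\W_k$ that is as in (P2) for $x$. It depends only on $x\cap(0,\ell)$. Apply Lemma \ref{lem:car} with $s=m/10$ to the law of $(w(x-i\ell))_{i=1}^m$ under $\nu_k$. We get a law $\beta_m$ on $\W_k^m$ with
\begin{equation}\label{eq:support}
\#\supp\beta_m\leq2^me^{h_k\ell m/10}\leq e^{h_k\ell m/5}.
\end{equation}

Fix $\eta\in(0,1)$ with $\int_\eta^{1/\eta}te^{-t}\,dt>1-\delta_k/2$. Let $N$ be an integer, large in terms of everything chosen so far, and let $\Pi$ be a Poisson process of intensity $\eta/N$. A gap $(u,v)$ between consecutive points of $\Pi$ is \emph{active} if $N\leq v-u\leq N/\eta^2$. Its \emph{cells} are
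\[
(u+i\ell,\,u+(i+1)\ell),\qquad1\leq i\leq m:=\lfloor(v-u)/\ell\rfloor-2.
\]
They are at distance at least $\ell$ from $u$ and $v$. Independently for each active gap, sample $(w_1,\dots,w_m)$ from $\beta_m$, and put $w_i+u+i\ell$ in the $i$th cell. Leave the rest of $\R$ empty. Since $w_i\subset(D,\ell)$, the result $x'$ is a configuration. Its law $\nu_{k+1}$ is invariant, and it satisfies (P1) because active gaps have bounded length.

For large $N$, a given point lies in a cell with probability at least $1-\delta_k$. Each $w_i$ has the law of $w(x)$. Hence $\rho_{k+1}\geq(1-\delta_k)(\rho_k-\delta_k)\geq\rho_k-2\delta_k$.

\smallskip
\emph{Step 3: proof of (P2).}
Let $q=\lceil2/\delta_{k+1}\rceil$. Keep only the active gaps contained in $(D,L)$. For such a gap $(u,v)$ put $u'=\lfloor qu\rfloor/q$. Replace each interval $(u+s,u+t)$ of $x'$ in the gap by its possibly empty subinterval $(u'+1/q+s,\,u'+t)$. The total loss in $(0,L)$ is at most $D+2N/\eta^2+L/q$, which is at most $\delta_{k+1}L$ for large $L$.

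The outcome is determined by the list of pairs $(u',m)$ and by the sampled words. Each interval $[iN,(i+1)N)$ contains at most one left endpoint of an active gap. So there are at most $(1+qN^2/\eta^2)^{L/N+1}$ lists, and this is at most $e^{h_kL/5}$ if $N$ is large and $L\geq N$. By \eqref{eq:support}, each list admits at most $e^{h_kL/5}$ choices of words. Since $2h_k/5<h_{k+1}$, (P2) follows.

\smallskip
\emph{Step 4: proof of (P4).}
Let $F$ be a union of intervals, and let $x\sim\nu_k$ be independent of $\Pi$. Consider an active gap $(u,v)$ in which at most $m/10$ cells meet $F$. We may sample from $\beta_m$ by setting $w_i=w(x-u-i\ell)$ in those cells, and drawing the other $w_i$ from their conditional law. We then say that the gap is \emph{tied} to $x$. Inside a tied gap, $x'\cap F\subset x$.

Cells in different gaps are more than $R_k$ apart. So by (P1) we may tie any collection of such gaps that is determined by $\Pi$, fill the other active gaps independently, and still obtain $x'\sim\nu_{k+1}$.

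A set $F$ as in (P4) meets at most $2(k+1)$ cells. For large $N$ we can therefore tie all active gaps. Then $\E|(x\triangle x')\cap F|=(\rho_k-\rho_{k+1})|F|\leq2\delta_k|F|$.

\smallskip
\emph{Step 5: proof of (P3).}
Let $F=\bigcup_jI_j$. Take $(x,(z_j))$ as in (P3) for $\nu_k$, independent of $\Pi$. Call an active gap \emph{inner} if it is contained in some $\hat I_j$, and \emph{outer} otherwise.

If an outer gap $J$ meets $I_j$, then $|J\cap\hat I_j|\geq50|I_j|$. So the intervals $I_j$ that meet $J$ have total length at most $|J|/50$. Each $I_j$ meets at most $|I_j|/\ell+2$ cells of $J$. The number of cells of $J$ that meet $F$ is thus at most
\[
\frac{3|J|}{50\ell}+3\,\#\{j:|I_j|<\ell\},
\]
which is at most $m/10$ for large $N$. Tie all outer gaps to $x$, and fill the inner gaps independently. Let $G_j$ be the convex hull of the union of the inner gaps in $\hat I_j$, and put
\[
z'_j=(x'\cap G_j)\cup\{t\in z_j:\dist(t,G_j)>D\},
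\]
with $z_j'=z_j$ if $G_j$ is empty. This is a configuration. For $N>101$ we have $z_0'=z_0$.

We claim that $x'\cap I_j\subset z_j'$. A point of $x'\cap I_j$ in an inner gap belongs to $G_j$. A point of $x'\cap I_j$ in an outer gap belongs to $x\cap I_j\subset z_j$. That gap is disjoint from $G_j$, and the point is at distance at least $\ell>D$ from its endpoints. This proves the claim.

Now $z_j'$ is a function of $z_j$, of $\Pi\cap\hat I_j$, and of the independent fillings of the inner gaps in $\hat I_j$. Hence the $z'_j$ are independent. Run the same construction for $y$, the intervals $I_j+\tau_j$ and the configurations $z_j+\tau_j$. By translation invariance it produces independent configurations with the laws of $z_j'+\tau_j$. This proves (P3) and completes the induction.

\smallskip
\emph{Step 6: the limit.}
Glue the two couplings in (P3) over $(z_j)$. Pass to a subsequence along which the law of $(x,y,(z_j))$ converges weakly, and let $\nu$ be the limit of $\nu_k$ along it. The inclusions in (P3) persist, which gives (b). At stage $k$ we have $\rho_k\geq\rho_0-4\delta_0=\frac34\rho_0$. Since $\tau_0=0$, both $x\cap I_0$ and $y\cap I_0$ lie in $z_0$, so
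\[
\E|x\cap y\cap I_0|\geq2\rho_k-\rho_0\geq\rho_0/2.
\]
This also persists, which gives (a).

By (P4), gluing and compactness, for $F$ as in (P4) there is a coupling $(x,x')$ of $\nu$ and $\nu_k$ with
\begin{equation}\label{eq:close}
\E|(x\triangle x')\cap F|\leq4\delta_k|F|.
\end{equation}
Consider functions $f$ on $\Omega$ such that $|f(x)-f(x')|\leq C|(x\triangle x')\cap(-C,C)|$ for some $C$. They are dense in $C(\Omega)$. For such $f_1,\dots,f_r$, \eqref{eq:close} gives
\[
\int\prod_{i=1}^rf_i\circ\phi_{t_i}\,d\nu_k\xrightarrow[k\to\infty]{}\int\prod_{i=1}^rf_i\circ\phi_{t_i}\,d\nu
\]
uniformly in $t_1,\dots,t_r$. Together with (P1), this shows that the flow is mixing of all orders for $\nu$. Its only fixed point is $\emptyset$, so $\nu$ is non-atomic by (a).

It remains to compute the entropy. Let $P$ be a finite partition that depends only on $x\cap(0,1)$, and let $0<\eps<\frac14$. View its atoms as subsets of $L^1(0,1)$, and choose compact subsets of them of total measure more than $1-\eps$. These are at mutual distances more than $2r$ for some $r>0$. By \eqref{eq:close} and (P2), $x\sim\nu$ can be coupled with $w\in\W_k$ so that $\E|(x\triangle w)\cap(0,\ell_k)|\leq5\delta_k\ell_k$. For $0\leq i<\ell_k$, guess the atom of $\phi_ix$ by choosing the compact set nearest to $(\phi_iw)\cap(0,1)$. The average probability of error is at most $\eps+5\delta_k/r$, which is less than $2\eps$ for large $k$. By Fano's inequality,
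\[
h_\nu(\phi_1,P)\leq\frac1{\ell_k}H\Big(\bigvee_{0\leq i<\ell_k}\phi_{-i}P\Big)\leq h_k+H(2\eps)+2\eps\log\#P.
\]
Thus $h_\nu(\phi_1,P)=0$. The $\phi_1$-translates of a suitable increasing sequence of such partitions generate the Borel $\sigma$-algebra. So $\phi_1$ has zero entropy, and by Abramov's formula so does every $\phi_t$.
\end{proof}

\subsection{From the flow to regular pairs}
Call $\Gamma\subset\Z^2$ \emph{avoidable} if there are $T,S\in\M$ and $A$ with $\mu(A)>0$ such that $\mu(A\cap T^{-i}A\cap S^{-j}A)=0$ for all $(i,j)\in\Gamma$. Taking Cartesian products shows that finite unions of avoidable sets are avoidable. By Rokhlin's lemma, every singleton other than $\{(0,0)\}$ is avoidable.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Clearly $(a(n),b(n))\neq(0,0)$ is necessary for failure, so assume it for all $n$. By the above remarks we may discard finitely many $n$. Replacing $T$ or $S$ by its inverse, we may assume that $f',g'>0$. By l'H\^opital's rule, (i) says that $f',g'\to\infty$, and (ii) says that $\gamma:=\lim g'/f'$ lies in $(0,\infty)$.

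\emph{Suppose that (i) holds.} The increments of $a$ and $b$ tend to infinity. So Theorem \ref{thm:sparse} applies to their tails, with $c_n=0$.

\emph{Suppose that (ii) holds.} Put $\psi=\gamma^{-1}g\circ f^{-1}$. Then $\psi'\to1$, and there is $C>0$ such that $|b(n)/\gamma-\psi(a(n))|\leq C$ for all large $n$. Let $D=2C+8$. Choose integers $s_0<s_1<\cdots$ whose increments $L_l=s_{l+1}-s_l$ satisfy
\[
L_l\to\infty,\qquad L_{l+1}/L_l\to1,\qquad L_l\sup_{s\geq s_l}|\psi'(s)-1|\leq1.
\]
To do so, take $s_0$ large and $L_0=1$. At each step, increase the increment by one if the last inequality allows it, and otherwise keep it unchanged. Set
\begin{gather*}
J_l=(s_l,\,s_{l+1}+D),\qquad\sigma_l=\psi(s_l)-s_l-D/2,\\
\Gamma_l=\{(i,j)\in\Z^2:\ s_l\leq i<s_{l+1},\ |j/\gamma-\psi(i)|\leq C\}.
\end{gather*}
Since $a(n)\to\infty$, it suffices to show, for each residue class modulo $200$, that the union of the $\Gamma_l$ over all sufficiently large $l$ in the class is avoidable.

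The intervals $J_l$ and $J_{l+200}$ have lengths $(1+o(1))L_l$, and their centres are $(200+o(1))L_l$ apart. The same is true of $J_l+\sigma_l$ and $J_{l+200}+\sigma_{l+200}$. So $(0,1)$, followed by the $J_l$ with $l$ large in the class, is a separated sequence. So is $(0,1)$ followed by the corresponding $J_l+\sigma_l$.

Let $(x,y)$ be the coupling from Proposition \ref{prop:flow}, and apply Lemma \ref{lem:couple} to it with $R_1=\phi_1$ and $R_2=\phi_{1/\gamma}$. The set
\[
A=\{x\cap(0,1)\neq\emptyset\}\cap\{y\cap(0,1)\neq\emptyset\}
\]
has positive measure. Let $(i,j)\in\Gamma_l$ for one of our $l$. At almost every point of $T^{-i}A\cap S^{-j}A$ there exist
\[
u\in x\cap(i,i+1),\qquad v\in(y-\sigma_l)\cap(j/\gamma-\sigma_l,\ j/\gamma-\sigma_l+1).
\]
We have $|\psi(i)-i-\psi(s_l)+s_l|\leq1$. Hence $|v-u-D/2|\leq C+2$, that is, $2\leq v-u\leq D-2$. In particular $u,v\in J_l$. By Proposition \ref{prop:flow}(b) and \eqref{eq:forbidden}, this happens with probability zero, as required.

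\emph{Suppose that neither holds.} By symmetry we may assume that $g'/f'\to\infty$. Since (i) is false, $f'$ is bounded on a half-line. Fix $K>1+\sup f'+2\sup|a(n)-f(n)|$, the suprema being taken over that half-line. For large $i$, let $n_i$ be the least integer in it with $f(n_i)\geq Ki$. Then $a(n_i)$ is strictly increasing with bounded increments. Also $f(n_{i+1})-f(n_i)\geq1$, so $b(n_{i+1})-b(n_i)\to\infty$. By Proposition \ref{prop:obstruction}(b), double recurrence holds along this subsequence.
\end{proof}

\section{Gaussian systems and the proof of Theorem \ref{thm:linear}}\label{sec:linear}

For part (a) we use the reflection of a Gaussian process from \cite[Section 4]{KS25}, which goes back to Austin \cite{Aus}. The new point is that uniformly small correlations and a two-sided cutoff give empty intersections directly.

\begin{proof}[Proof of Theorem \ref{thm:linear}(a)]
Let $0<\delta<\frac12$, and let $r(n)$ be the Fourier coefficients of the Riesz product
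\[
\sigma=\prod_{k\geq1}\left(1+2\delta k^{-1/2}\cos(2\pi3^kt)\right).
\]
Then $r(0)=1$, $0\leq r(n)\leq\delta$ for $n\neq0$, and $r(n)\to0$. Since $\sum1/k=\infty$, $\sigma$ is singular \cite[Chapter V, \S7]{Zyg}.

Let $(X_n)$ be the centred stationary Gaussian process whose covariance at lag $n$ is $r(n/c)$ if $c\mid n$, and $0$ otherwise. Its spectral measure is the lift of $\sigma$ under $t\mapsto ct$, so it is singular and its coefficients tend to zero. The shift of this process is therefore in $\M$; see \cite[Chapter 14]{CFS} and \cite{dlR}. Define $(Y_n)$ in the same way with $d$ in place of $c$.

The Gaussian process $(2r(n)X_0-X_{cn})_{n\in\Z}$ has covariance $r$, as does $(Y_{dn})_{n\in\Z}$. So we can couple $X$ and $Y$ in such a way that
\[
X_{cn}+Y_{dn}=2r(n)X_0\qquad\text{for all }n\in\Z.
\]
In particular $X_0=Y_0$. Apply Lemma \ref{lem:couple} and let $A=\{\delta^{1/2}<X_0<\delta^{-1/2}\}$. For $n\neq0$ we have $X_{cn}+Y_{dn}\leq2\delta^{1/2}$ on $A$, whereas $X_{cn}+Y_{dn}>2\delta^{1/2}$ on $T^{-cn}A\cap S^{-dn}A$. Finally, $\mu(A)\to\frac12$ as $\delta\to0$.
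\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}(b)]
Passing to $T^c$ and $S^d$, assume that $c=d=1$. Suppose that \eqref{eq:rec} is false. The sequence
\[
r(n)=\mu(A\cap T^{-n}A)+\mu(A\cap S^{-n}A)-\mu(A)
\]
is the sum of two covariance sequences and the constant $2\mu(A)^2-\mu(A)\geq0$. So it is positive definite, and
\[
r(0)+2\sum_{n=1}^{N}(1-n/N)\,r(n)\geq0\qquad\text{for all }N.
\]
For $n\geq1$ our assumption gives $-r(n)=\mu(A\setminus(T^{-n}A\cup S^{-n}A))\geq0$. These measures are therefore summable. By the Borel--Cantelli lemma, almost everywhere on $A$ the sequences $u_n=1_A\circ T^n$ and $v_n=1_{A^c}\circ S^n$ agree for all large $n$.

The average of the laws of $(u_n)$ and $(v_n)$ is a stationary measure of zero entropy. Under it, the coordinate at time $0$ is almost surely a Borel function $\Psi$ of the later coordinates. Hence, almost surely and for every $n$,
\[
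u_n=\Psi(u_{n+1},u_{n+2},\dots),\qquad v_n=\Psi(v_{n+1},v_{n+2},\dots).
\]
Backward induction gives $u_0=v_0$ almost everywhere on $A$. But on $A$ we have $u_0=1$ and $v_0=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:distal}}\label{sec:distal}

For a function $\varphi$ over a rotation $R$, write $\varphi^{(n)}=\sum_{0\leq j<n}\varphi\circ R^j$ if $n\geq0$, and $\varphi^{(n)}=-\sum_{n\leq j<0}\varphi\circ R^j$ if $n<0$.

\subsection{Construction of the skew product}
Let $Rz=z+\alpha$ with $\alpha$ irrational. As in the work of Kosloff and Voln\'y \cite{KV}, the cocycle will be a sum of layers that are exactly independent over longer and longer windows. We need the following variant of their copying lemma.

\begin{lemma}\label{lem:copy}
Let $P$ be a countable measurable partition of $\T$, and let $L\in\N$. There is $\xi:\T\to\{0,1\}$ such that $(\xi\circ R^j)_{|j|\leq L}$ is a vector of independent fair bits, independent of $P$.
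\end{lemma}

\begin{proof}
Divide $\T$ into arcs $C_1,\dots,C_r$ so short that $z$ and $R^jz$ lie in different arcs when $0<|j|\leq2L$. Refine $P$ so that $R^jp$ lies in a single arc for each atom $p$ and each $|j|\leq L$. We define $\xi$ on the arcs in turn. Let $\xi_{<i}$ equal $\xi$ on $C_1\cup\dots\cup C_{i-1}$ and $0$ elsewhere. The partitions $R^jP$ and the functions $\xi_{<i}\circ R^j$, $|j|\leq2L$, induce a countable partition of $C_i$. Let $\xi$ be $1$ on half of each of its atoms and $0$ on the other half.

Fix $p\in P$, and order the times $|j|\leq L$ by the index of the arc containing $R^jp$. Suppose that $R^jp\subset C_i$. Let $G\subset p$ be obtained by prescribing $\xi\circ R^{j'}$ for all times $j'$ that precede $j$ in this order. Then $R^jG$ is a union of atoms that were halved at step $i$. So $\xi\circ R^j$ is a fair bit conditionally on $G$, and the lemma follows.
\end{proof}

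\begin{proof}[Proof of Theorem \ref{thm:distal}(a)]
Let $B_k=[0,2^{1-k})$. Choose $t_k\in\N$, with $t_1=1$, such that any $t_k$ consecutive points of an $R$-orbit include a point of $B_k$. Let $E$ stand for either of $\{0\}\cup a(\N)$ and $\{0\}\cup b(\N)$. Choose $0=L_0<L_1<\cdots$ so that, for both choices of $E$, each $e\in E$ with $|e|>L_{k-1}$ is at distance at least $t_k$ from the rest of $E$.

We define $\xi_k$ inductively. Let $P_k$ be the partition generated by $1_{B_l}\circ R^j$ for $l\geq1$ and by $\xi_l\circ R^j$ for $l<k$, where $|j|\leq L_k$. It is countable because the $B_l$ are nested. Let $\xi_k$ be given by Lemma \ref{lem:copy} for $P_k$ and $L_k$, and write $\Xi_k=(\xi_k\circ R^j)_{|j|\leq L_k}$. Since $P_{l+1}$ determines $P_l$ and $\Xi_l$, the family $P_k,\Xi_k,\Xi_{k+1},\dots$ is independent for every $k$. Put
\[
\psi=\sum_{k\geq1}1_{B_k}\xi_k,
\]
which is a finite sum almost everywhere.

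Let $e\in E$ with $L_{k-1}<|e|\leq L_k$, and condition on $P_k$ and on all $\Xi_l$ with $l>k$. Consider the times $j\in[e-t_k,e)$ if $e>0$, and $j\in[e,e+t_k)$ if $e<0$. They occur in the sum $\psi^{(e)}$, but not in $\psi^{(e')}$ for any other $e'\in E$ with $|e'|\leq|e|$. For one of them $R^jz\in B_k$, and the corresponding bit $\xi_k\circ R^j$ is fair and independent of the rest of $\Xi_k$. So $\psi^{(e)}\bmod2$ is a fair bit, independent of the family of these $\psi^{(e')}$. Listing $E$ by absolute value, we conclude that $\psi^{(e)}\bmod2$, $e\in E\setminus\{0\}$, are independent fair bits.

Define $T(z,g)=(z+\alpha,\ g+\psi(z)/2+\theta)$. By Fourier expansion in $g$, $T$ is ergodic unless, for some $n\neq0$, the number $e^{-2\pi in\theta}$ is an eigenvalue of the unitary operator $u\mapsto e^{\pi in\psi}\,u\circ R$ on $L^2(\T)$. This excludes countably many $\theta$, and we fix any other value. For $A=\T\times[0,\frac12)$,
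\[
1_A(T^e(z,g))\equiv1_{[0,1/2)}(g+e\theta)+\psi^{(e)}(z)\pmod2.
\]
Hence $(1_A\circ T^e)_{e\in E}$ is a sequence of independent fair bits, independent of $2g\bmod1$. In particular, the conditional measures given this sequence are non-atomic.

Let $\pi_1,\pi_2$ be these sequences for the two choices of $E$. Couple them as in the proof of Theorem \ref{thm:sparse}, and let $\Phi$ be the automorphism of $\T^2$ given by Proposition \ref{prop:rokhlin}. The bits at time $0$ agree, so $\Phi$ preserves $A$. Thus $S=\Phi^{-1}T\Phi$ satisfies $1_A\circ S^{b(n)}=1_A\circ T^{b(n)}\circ\Phi$, and \eqref{eq:prescribed} follows.
\end{proof}

\subsection{Recurrence along linear iterates}

\begin{proof}[Proof of Theorem \ref{thm:distal}(b)]
Powers of maps of the form \eqref{eq:anzai} have the same form, so assume that $c=d=1$. There are two systems of coordinates $x\mapsto(z_i,g_i)\in\T^2$ on $X$. In the first, $T$ has the form \eqref{eq:anzai} with data $\alpha_1,\varphi_1$. In the second, $S$ has this form with data $\alpha_2,\varphi_2$. Let $A_1,A_2\subset\T^2$ be Borel sets that represent $A$ in these coordinates. Put
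\[
\Theta_n(x)=\big(\varphi_1^{(n)}(z_1),\varphi_2^{(n)}(z_2)\big)\in\T^2,\qquad\|n\alpha\|=\max_i\dist(n\alpha_i,\Z).
\]

Consider the measurable families $\kappa=(\kappa_x)_{x\in X}$ of probability measures on $\T^2$, modulo null sets. Give them the topology of weak-$*$ convergence in $L^\infty(\mu)$ of each Fourier coefficient $x\mapsto\hat\kappa_x(k)$. This space is compact, metrizable and convex, and fibrewise convolution is separately continuous. Let $K_\eps$ be the closed convex hull of the families of point masses $\delta_{\Theta_n}$ with $n\in\N$ and $\|n\alpha\|<\eps$. By compactness, $K=\bigcap_{\eps>0}K_\eps$ is non-empty.

We claim that $K$ is closed under convolution. Fix $m\in\N$ with $\|m\alpha\|<\eps$. The coordinates of $\Theta_{m+n}-\Theta_m-\Theta_n$ are $\varphi_i^{(m)}(z_i+n\alpha_i)-\varphi_i^{(m)}(z_i)$, and they tend to $0$ in measure as $\|n\alpha\|\to0$. Each $\kappa\in K$ is a limit of convex combinations of $\delta_{\Theta_n}$ in which $\|n\alpha\|\to0$ uniformly. Hence $\delta_{\Theta_m}*\kappa\in K_\eps$. By separate continuity $K_\eps*\kappa\subset K_\eps$, and the claim follows.

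Take any $\kappa\in K$. The Fourier coefficients of $\frac1N\sum_{j=1}^N\kappa_x^{*j}$ tend to $1$ where $\hat\kappa_x(k)=1$, and to $0$ elsewhere. So $K$ contains a family $\bar\kappa$ in which $\bar\kappa_x$ is the Haar measure of a closed subgroup $H_x\subset\T^2$.

Now consider the affine functional
\[
\Lambda(\kappa)=\int_A\int_{\T^2}1_{A_1}(z_1,g_1+t_1)\,1_{A_2}(z_2,g_2+t_2)\,d\kappa_x(t)\,d\mu(x).
\]
For $\kappa\in K_1$, each $(z_i,g_i+t_i)$ is uniformly distributed on $\T^2$ under $d\kappa_x(t)\,d\mu(x)$. Indeed, this is a closed convex condition, and it holds for every $\delta_{\Theta_n}$. Approximating the $1_{A_i}$ in $L^2$ by trigonometric polynomials therefore approximates $\Lambda$ uniformly on $K_1$ by continuous functionals. So $\Lambda$ is continuous on $K_1$. Moreover,
\[
\left|\Lambda(\delta_{\Theta_n})-\mu(A\cap T^{-n}A\cap S^{-n}A)\right|\leq\sum_{i=1}^2\left\|1_{A_i}(\cdot+n\alpha_i,\cdot)-1_{A_i}\right\|_1,
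\]
and the right hand side tends to $0$ with $\|n\alpha\|$. If \eqref{eq:rec} were false, $\Lambda$ would thus vanish on $K$.

We finish by showing that $\Lambda(\bar\kappa)>0$. For almost every $x\in A$, both sets $Q_i=\{t:(z_i,g_i+t)\in A_i\}$ contain $0$ and have Lebesgue density $1$ at $0$. The identity component of $H_x$ has finite index in $H_x$. It is $\{0\}$, or $\T^2$, or a circle $\{(ut,vt):t\in\T\}$ with $u,v\in\Z$. In each case $Q_1\times Q_2$ meets it in a set of positive Haar measure. For the circle this holds because $\{t:ut\in Q_1\}$ and $\{t:vt\in Q_2\}$ both have density $1$ at $0$. So the inner integral in $\Lambda(\bar\kappa)$ is positive for almost every $x\in A$.
\end{proof}

\appendix
\section{}\label{app}

We record the standard consequence of Rokhlin's theory of measurable partitions that was used above.

\begin{prop}\label{prop:rokhlin}
For $i=1,2$, let $\pi_i$ be a measurable map from a standard probability space $X_i$ to a standard Borel space $Y_i$, with law $\nu_i$. Suppose that almost all conditional measures given $\pi_i$ are non-atomic. For every coupling $\lambda$ of $\nu_1$ and $\nu_2$ there is a measure space isomorphism $\Phi:X_1\to X_2$ such that $(\pi_1,\pi_2\circ\Phi)$ has law $\lambda$.
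\end{prop}

\begin{proof}
By Rokhlin's theorem \cite{Rok}, a standard space with non-atomic conditional measures over $(Y_i,\nu_i)$ is isomorphic over $Y_i$ to $Y_i\times[0,1]$. This applies to $X_i$. It also applies to $Z=(Y_1\times Y_2\times[0,1],\lambda\times\mathrm{Leb})$ with its projection to $Y_i$. So there are isomorphisms $\Phi_i:X_i\to Z$ that carry $\pi_i$ to this projection. Take $\Phi=\Phi_2^{-1}\Phi_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:couple}]
Let $T=R_1\times R_2$ on $X=(Y_1\times Y_2,\nu_1\times\nu_2)$. Apply Proposition \ref{prop:rokhlin} to the coordinate projections $\pi_1,\pi_2$, and set $S=\Phi^{-1}T\Phi$. The required factor maps are $\pi_1$ and $\pi_2\circ\Phi$.
\end{proof}

\end{document}
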